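\documentclass{elsarticle}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title{Equivariant liftings into Lipschitz-free spaces require compact orbits or a copy of $\ell_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Let a group act by linear isometries on a separable Banach space with no complemented copy of $\ell_1.$ We prove that the space lifts equivariantly into its Lipschitz-free space if and only if all orbits are relatively compact. For these spaces, this answers the main question of Ferenczi, Kaufmann and Perneck\'a \cite{FKP}. We also answer their question on K\"othe spaces and symmetric bases for every such space, and we solve the dual problem for symmetric bases, where the answer is governed by amenability and by the Macaev space. The results on symmetric bases extend recent work of Hamad \cite{Hamad}.
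\end{abstract}

\maketitle

\section{Introduction}

A fundamental theorem of Godefroy and Kalton \cite{GK} states that every separable real Banach space $X$ can be lifted linearly into its Lipschitz-free space $\F(X).$ More precisely, if $\beta:\F(X)\to X$ is the barycentre map, then there is a linear contraction $T:X\to\F(X)$ such that
\begin{equation}\label{lifting}
\beta Tx=x,\quad x\in X.
\end{equation}
A bounded linear operator satisfying \eqref{lifting} is called a lifting. Its adjoint is a projection from the space $\Lip_0(X)$ of Lipschitz functions onto the subspace $X^*$ of linear ones. Such projections had been constructed much earlier, for every $X,$ by Lindenstrauss (see \cite{Lind} and \cite[Proposition 7.5]{BL}).

Suppose that $X$ is a $G$-space, that is, a group $G$ acts on $X$ by linear isometries. (A uniformly bounded action becomes isometric after a renorming.) Then $G$ also acts on $\F(X)$ and on $\Lip_0(X).$ We say that $X$ admits an {\it equivariant lifting} if some lifting commutes with $G.$ We say that $X$ admits an {\it equivariant projection} if some bounded linear projection from $\Lip_0(X)$ onto $X^*$ commutes with $G.$ The first property implies the second one. Both were introduced by Ferenczi, Kaufmann and Perneck\'a, who found the following sufficient conditions (see \cite[Propositions 18 and 28]{FKP}).

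\begin{thm}\label{fkp theorem} Let $X$ be a $G$-space.
\begin{enumerate}[{\rm (a)}]
\item If $X$ admits a lifting and $G$ is compact in the strong operator topology, then $X$ admits an equivariant lifting. It can be chosen contractive if the original lifting is contractive.
\item If $G$ is amenable, then $X$ admits an equivariant projection.
\end{enumerate}
\end{thm}

The main question of \cite{FKP} (Question 5 there) asks which conditions on $X$ and $G$ guarantee an equivariant lifting. Question 27 singles out two cases: a K\"othe function space with its group of changes of sign, and a space with a symmetric basis with its group of signed permutations.

Recently, Hamad \cite{Hamad} proved that the space $\ell_p(\mathbb{F}_{\infty}),$ $1<p<\infty,$ over the free group admits no projection equivariant under translations. Hence, the second part of Question 27 has a negative answer for $\ell_p.$ He also showed that $\ell_1$ admits a lifting equivariant under its whole isometry group, while $L_1[0,1]$ does not even admit such a projection. These counterexamples refute the weaker of the two properties. By Theorem \ref{fkp theorem} (b), no argument of this kind can apply to an amenable group, such as the group of changes of sign or the group generated by one isometry.

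Our main result is that the compactness in Theorem \ref{fkp theorem} (a) is also necessary, unless the space contains a complemented copy of $\ell_1.$

\begin{thm}\label{first main}
\begin{enumerate}[{\rm (a)}]
\item A separable $G$-space with no complemented copy of $\ell_1$ admits an equivariant lifting if and only if all its orbits are relatively compact.
\item On every separable space with a complemented copy of $\ell_1,$ this equivalence fails for some uniformly bounded action of $\mathbb{Z}.$
\item A K\"othe function space admits a lifting equivariant under changes of sign if and only if the measure is purely atomic and the indicators of the atoms form a basis of the space.
\end{enumerate}
\end{thm}

For example, no lifting of $\ell_2(\mathbb{Z})$ commutes with the shift.

Our second result decides both properties for every space $E$ with a normalised $1$-symmetric basis $\{e_v\}_{v\in V}.$ Take any enumeration $v_1,v_2,\dots$ of $V$ and set
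\begin{equation}\label{kappa}
\kappa(E)=\sup\Big\{\sum_{n\geq1}\frac{|x_{v_n}|}{n}:\ \|x\|_E\leq1\Big\}.
\end{equation}
Thus, $\kappa(E)<\infty$ means that $E^*$ contains the harmonic sequence or, equivalently, that $E$ is contained in the Macaev sequence space.

\begin{thm}\label{second main} Let $G$ be either the group of all signed permutations of the basis of $E,$ or a countably infinite group acting on $V=G$ by left translations.
\begin{enumerate}[{\rm (a)}]
\item $E$ admits an equivariant lifting if and only if its basis is equivalent to the standard basis of $\ell_1.$
\item $E$ admits an equivariant projection if and only if its basis is equivalent to the standard basis of $\ell_1,$ or $\kappa(E)=\infty,$ or $G$ is amenable as a discrete group.
\end{enumerate}
\end{thm}

In particular, $\ell_p(G),$ $1<p<\infty,$ admits an equivariant projection exactly when $G$ is amenable. This extends Hamad's theorem from $\mathbb{F}_{\infty}$ to all countable non-amenable groups and provides a converse to Theorem \ref{fkp theorem} (b).

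Theorem \ref{first main} follows from Theorem \ref{lifting criterion}, Lemma \ref{sharpness} and Corollary \ref{kothe}. Theorem \ref{second main} is proved in Section \ref{symmetric section}. For an arbitrary $G$-space we obtain necessary conditions only (Theorem \ref{lifting criterion} (a) and Theorem \ref{mean theorem}). We do not characterise equivariant liftings for all actions on spaces with a complemented copy of $\ell_1,$ nor equivariant projections for all actions.

\section{Preliminaries}

We collect the notation and the classical results used below. Banach spaces are real, groups are discrete, and $B_X$ is the closed unit ball of $X.$

Let $(M,d)$ be a metric space with a base point $0.$ The space $\Lip_0(M)$ consists of the Lipschitz functions $f:M\to\mathbb{R}$ with $f(0)=0.$ Its norm $\|f\|$ is the Lipschitz constant.

\begin{defi} The Lipschitz-free space $\F(M)$ is the closed linear span in $\Lip_0(M)^*$ of the evaluations $\delta(x):f\mapsto f(x),$ $x\in M.$
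\end{defi}

The map $\delta$ is an isometry and $\F(M)^*=\Lip_0(M).$ If $X$ is a Banach space, then $\beta:\F(X)\to X$ is the linear contraction with $\beta\delta(x)=x$ (see \cite{GK}).

If $G$ acts on $M$ by isometries fixing $0,$ we set
$$gf=f\circ g^{-1},\quad (g\mu)(f)=\mu(f\circ g),\quad f\in\Lip_0(M),\ \mu\in\Lip_0(M)^*.$$
These actions are isometric and $g\delta(x)=\delta(gx).$ In particular, $\beta$ is equivariant.

A sequence of functions $\{f_n\}$ is disjoint if $f_nf_k=0$ for $n\neq k.$ Given two points, at most two members of such a sequence fail to vanish at both of them. Therefore, a disjoint sequence in $\Lip_0(M)$ satisfies
\begin{equation}\label{disjoint sums}
\Big\|\sum_{n=1}^N\pm f_n\Big\|\leq2\sup_n\|f_n\|,\quad N\geq1.
\end{equation}

The next notion goes back to Pe{\l}czy\'nski \cite{Pel}.

\begin{defi} A bounded set $W\subset X$ is a $(V^*)$-set if $\sup_{x\in W}|x_n^*(x)|\to0$ for every sequence $\{x_n^*\}\subset X^*$ such that the sums $\sum_{n=1}^N\pm x_n^*$ are bounded uniformly in $N$ and in the signs.
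\end{defi}

Bounded linear operators clearly map $(V^*)$-sets to $(V^*)$-sets. The following facts are well known.

\begin{lem}\label{vstar} Relatively weakly compact sets are $(V^*)$-sets. If $X$ has no complemented copy of $\ell_1$ (for example, if $X$ is reflexive or a $C(K)$-space), then every bounded subset of $X$ is a $(V^*)$-set.
\end{lem}
\begin{proof} For $\{x_n^*\}$ as in the definition, $x\mapsto\{x_n^*(x)\}$ is a bounded operator into $\ell_1.$ By the Schur property, it maps relatively weakly compact sets to relatively compact ones, and the first assertion follows. If $X$ has no complemented copy of $\ell_1,$ then $X^*$ has no copy of $c_0$ and the series $\sum_nx_n^*$ converges (both implications are theorems of Bessaga and Pe{\l}czy\'nski, see \cite[Chapter V]{Diestel}). Hence, $\|x_n^*\|\to0.$
\end{proof}

We need Rosenthal's lemma \cite[Chapter VII]{Diestel}, Grothendieck's lemma \cite[Chapter XIII]{Diestel} and the Ryll-Nardzewski theorem \cite{RN}, stated here in this order.

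\begin{thm}\label{classical}
\begin{enumerate}[{\rm (a)}]
\item Let $\lambda_k,$ $k\geq1,$ be uniformly bounded positive finitely additive measures defined on all subsets of $\mathbb{N}.$ For every $\varepsilon>0,$ there is an infinite set $N\subset\mathbb{N}$ such that $\lambda_k(N\setminus\{k\})<\varepsilon$ for all $k\in N.$
\item Let $W\subset X.$ If, for every $\varepsilon>0,$ there is a weakly compact set $K$ with $W\subset K+\varepsilon B_X,$ then $W$ is relatively weakly compact.
\item In a $G$-space, the closed convex hull of a relatively weakly compact orbit contains a fixed point.
\end{enumerate}
\end{thm}

Finally, let $J:Z\to Y$ be a bounded operator between Banach spaces and let $\mu\in Z^*.$ The Hahn--Banach theorem, applied to the graph of $J,$ shows that
\begin{equation}\label{splitting}
|\mu(z)|\leq C\|Jz\|+\varepsilon\|z\|\ \mbox{ for all }z\in Z\quad\Longrightarrow\quad\mu\in CJ^*(B_{Y^*})+\varepsilon B_{Z^*}.
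\end{equation}

\section{Exhaustive orbits are compact}

Here we prove Theorem \ref{compactness}, the compactness principle behind all our negative results. Throughout the section, $G$ acts on a pointed metric space $M$ by isometries fixing $0.$

\begin{defi} A functional $\mu\in\Lip_0(M)^*$ is called exhaustive if
$$\sup_{g\in G}|(g\mu)(f_n)|\to0$$
for every bounded disjoint sequence $\{f_n\}\subset\Lip_0(M).$
\end{defi}

By \eqref{disjoint sums}, an element of $\F(M)$ is exhaustive whenever its orbit is a $(V^*)$-set.

By a {\it charge} we mean a finite positive finitely additive measure $\sigma,$ defined on all subsets of $M$ and vanishing outside some ball centred at $0.$ We write $\sigma(f)$ for the integral of a function $f$ which is bounded on that ball, and we set $(g\sigma)(f)=\sigma(f\circ g).$ If $\U$ is an ultrafilter on $G,$ then the formula $\sigma_{\U}(f)=\lim_{g\to\U}(g\sigma)(f)$ defines a charge carried by the same ball.

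\begin{defi} A functional $\mu\in\Lip_0(M)^*$ is called almost dominated if, for every $\varepsilon>0,$ there is a charge $\sigma$ such that
\begin{equation}\label{domination}
|\mu(f)|\leq\sigma(|f|)+\varepsilon\|f\|,\quad f\in\Lip_0(M).
\end{equation}
\end{defi}

The key point is that, for an exhaustive functional, one charge serves the whole orbit.

\begin{lem}\label{control} Let $\mu$ be exhaustive, and let $\varepsilon>0$ and a charge $\sigma$ satisfy \eqref{domination}. There are ultrafilters $\U_1,\dots,\U_r$ on $G$ and a constant $C$ such that the charge $\rho=\sum_{l=1}^r\sigma_{\U_l}$ satisfies
\begin{equation}\label{uniform domination}
|(g\mu)(f)|\leq C\rho(|f|)+12\varepsilon\|f\|,\quad g\in G,\ f\in\Lip_0(M).
\end{equation}
\end{lem}
\begin{proof} Fix an ultrafilter $\U$ on $G.$ We claim that there are $A\in\U$ and $\eta>0$ such that
\begin{equation}\label{local claim}
g\in A,\quad f\geq0,\quad\|f\|\leq1,\quad\sigma_{\U}(f)<\eta\quad\Longrightarrow\quad|(g\mu)(f)|\leq6\varepsilon.
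\end{equation}

Assume the contrary. We choose inductively $g_k\in G$ and $f_k\geq0$ with $\|f_k\|\leq1,$ $k\geq1,$ such that
$$\sigma_{\U}(f_k)<2^{-k}\varepsilon,\quad|(g_k\mu)(f_k)|>6\varepsilon,\quad(g_k\sigma)(f_j)<2^{-j}\varepsilon\ \mbox{ for }j<k.$$
At step $k$ this is possible because the set
$$A=\{g\in G:\ (g\sigma)(f_j)<2^{-j}\varepsilon\mbox{ for all }j<k\}$$
belongs to $\U,$ and \eqref{local claim} fails for this $A$ and $\eta=2^{-k}\varepsilon.$

We make the functions $f_k$ disjoint by two truncations. First, set $u_0=0,$ $u_k=\max\{f_1,\dots,f_k\}$ and
$$h_k=u_k-u_{k-1}=f_k-\min\{f_k,u_{k-1}\}.$$
We have $h_k\geq0,$ $\|h_k\|\leq2$ and $\sum_kh_k(x)\leq d(x,0)$ for all $x\in M.$ Hence,
$$\lambda_k(I)=(g_k\sigma)\Big(\sum_{j\in I}h_j\Big),\quad I\subset\mathbb{N},$$
are uniformly bounded positive finitely additive measures. Let $N$ be given by Theorem \ref{classical} (a). For $k\in N,$ set
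$$v_k=\sup_{j\in N\setminus\{k\}}h_j,\quad w_k=h_k-\min\{h_k,v_k\}.$$
Then $\|v_k\|\leq2$ and $\|w_k\|\leq4.$ If $w_k(x)>0,$ then $h_k(x)>h_j(x)$ for all other $j\in N.$ So the sequence $\{w_k\}_{k\in N}$ is disjoint. Furthermore,
$$f_k-w_k=\min\{f_k,u_{k-1}\}+\min\{h_k,v_k\}$$
is a positive function of norm at most $3,$ and
$$(g_k\sigma)(f_k-w_k)\leq\sum_{j<k}(g_k\sigma)(f_j)+\lambda_k(N\setminus\{k\})\leq2\varepsilon.$$
Applying \eqref{domination} to $(f_k-w_k)\circ g_k,$ we get $|(g_k\mu)(f_k-w_k)|\leq5\varepsilon.$ Thus, $|(g_k\mu)(w_k)|>\varepsilon$ for all $k\in N.$ This is impossible for an exhaustive $\mu,$ and \eqref{local claim} is proved.

Let $A_{\U}$ and $\eta_{\U}$ be given by \eqref{local claim}. Finitely many sets $A_{\U_1},\dots,A_{\U_r}$ cover $G.$ Otherwise, some ultrafilter would contain the complements of all the sets $A_{\U},$ including its own. Define $\rho$ as in the statement and let $\eta=\min_l\eta_{\U_l}.$

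Let $\|f\|=1$ and $g\in G.$ If $\rho(|f|)<\eta,$ then \eqref{local claim} applies to the positive and negative parts of $f,$ and $|(g\mu)(f)|\leq12\varepsilon.$ If $\rho(|f|)\geq\eta,$ then $|(g\mu)(f)|\leq\|\mu\|\eta^{-1}\rho(|f|).$ So \eqref{uniform domination} holds with $C=\|\mu\|\eta^{-1}.$
\end{proof}

\begin{thm}\label{compactness} Let $\mu\in\Lip_0(M)^*$ be exhaustive.
\begin{enumerate}[{\rm (a)}]
\item If $\mu$ is almost dominated, then the orbit $G\mu$ is relatively weakly compact.
\item If $\mu\in\F(M),$ then the orbit $G\mu$ is relatively compact in norm.
\end{enumerate}
\end{thm}
\begin{proof} (a) Fix $\varepsilon>0,$ take $\sigma$ as in \eqref{domination} and let $\rho$ be given by Lemma \ref{control}. Let $H$ be the Hilbert space obtained from $\Lip_0(M)$ and the seminorm $\rho(f^2)^{1/2}$ by separation and completion. The canonical map $J:\Lip_0(M)\to H$ is bounded, because $\rho$ is carried by a ball. Since $\rho(|f|)\leq\rho(1)^{1/2}\|Jf\|,$ it follows from \eqref{uniform domination} and \eqref{splitting} that
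\begin{equation}\label{inclusion}
G\mu\subset C\rho(1)^{1/2}J^*(B_{H^*})+12\varepsilon B_{\Lip_0(M)^*}.
\end{equation}
The set $J^*(B_{H^*})$ is weakly compact, so Theorem \ref{classical} (b) applies.

(b) Given $\varepsilon>0,$ choose a finite sum with $\|\mu-\sum_ia_i\delta(x_i)\|\leq\varepsilon.$ Then \eqref{domination} holds with $\sigma(f)=\sum_i|a_i|f(x_i).$ For this charge,
$$\|Jf\|^2=\sum_{l=1}^r\sum_i|a_i|\Big(\lim_{g\to\U_l}f(gx_i)\Big)^2,$$
and so $J$ has finite rank. Since $\varepsilon$ is arbitrary, \eqref{inclusion} shows that $G\mu$ is totally bounded.
\end{proof}

Part (b) is close to two known results. Weakly precompact sets \cite{ANPP} and, more generally, $(V^*)$-sets \cite[Theorem 2.7]{APQ} in $\F(M)$ are uniformly approximable from free spaces over compact subsets of $M.$ Also, weak and norm convergence agree for sequences whose supports have bounded cardinality \cite{ACP}. Our direct argument covers functionals outside $\F(M)$ as well, and these are needed in Section \ref{mean section}.

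\section{Equivariant liftings come from compact groups}

We now turn to liftings. The criterion for their existence is Theorem \ref{lifting criterion}, in which separability is not assumed.

\begin{lem}\label{operators} Let $X$ be a $G$-space and let $T:X\to\F(X)$ be a bounded equivariant linear operator. If the orbit $Gx$ is a $(V^*)$-set, then $T(Gx)$ is relatively compact.
\end{lem}
\begin{proof} The orbit of $Tx$ equals $T(Gx)$ and is a $(V^*)$-set. Hence, $Tx$ is exhaustive and Theorem \ref{compactness} (b) applies.
\end{proof}

\begin{thm}\label{lifting criterion} Let $X$ be a $G$-space.
\begin{enumerate}[{\rm (a)}]
\item If $X$ admits an equivariant lifting, then every orbit which is a $(V^*)$-set is relatively compact.
\item Suppose that all orbits are $(V^*)$-sets, as is the case when $X$ has no complemented copy of $\ell_1.$ Then $X$ admits an equivariant (contractive) lifting if and only if it admits a (contractive) lifting and all orbits are relatively compact.
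\end{enumerate}
\end{thm}
\begin{proof} If $T$ is an equivariant lifting, then $Gx=\beta T(Gx).$ So (a), and with it the necessity in (b), follows from Lemma \ref{operators}.

Conversely, let all orbits be relatively compact. By Tychonoff's theorem, the closure of the image of $G$ in the strong operator topology is a compact semigroup of linear isometries. It is a group: if $g_{\alpha}\to g,$ then every cluster point of $\{g_{\alpha}^{-1}\}$ is an inverse of $g.$ It remains to apply Theorem \ref{fkp theorem} (a) to this group.
\end{proof}

Together with the Godefroy--Kalton theorem, this proves Theorem \ref{first main} (a). The next lemma shows that the hypothesis on $\ell_1$ cannot be weakened.

\begin{lem}\label{sharpness} Let $X$ be separable and contain a complemented copy of $\ell_1.$ After a renorming, $X$ is a $\mathbb{Z}$-space which admits an equivariant lifting and has an orbit that is not relatively compact.
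\end{lem}
\begin{proof} We may assume that $X=\ell_1(\mathbb{Z})\oplus_1Y.$ Let $\mathbb{Z}$ act by the shift on the first summand and trivially on the second one. The orbit of $e_0$ is not relatively compact. If $T_0:Y\to\F(Y)\subset\F(X)$ is a lifting of $Y,$ then $T(a,y)=\sum_na_n\delta(e_n)+T_0y$ is an equivariant lifting of $X.$
\end{proof}

A K\"othe function space over a $\sigma$-finite measure space $(\Omega,\nu)$ is a Banach lattice which is an order ideal, with full support, in the space of measurable functions. Norm convergence in such a space implies convergence in measure on sets of finite measure. The group $U$ of changes of sign consists of the measurable functions $\Omega\to\{-1,1\}$ and acts by multiplication.

\begin{cor}\label{kothe} A K\"othe function space $X$ admits a $U$-equivariant lifting if and only if $\nu$ is purely atomic and the indicators of the atoms form a basis of $X.$
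\end{cor}
\begin{proof} If these indicators form a basis, then $X$ is separable and $U$ is compact in the strong operator topology. So Theorem \ref{fkp theorem} (a) applies, as was observed in \cite{FKP}.

Suppose that an equivariant lifting exists and let $x\in X.$ The orbit $Ux$ is the image of a bounded set under the operator $L_{\infty}(\nu)\to X,$ $h\mapsto hx.$ By Lemma \ref{vstar}, it is a $(V^*)$-set. By Theorem \ref{lifting criterion} (a), it is relatively compact.

If $\nu$ is not purely atomic, there are $x\in X$ and an atomless set $A$ of finite positive measure such that $|x|\geq1$ on $A.$ Let $r_n\in U$ restrict to a Rademacher sequence on $A.$ No subsequence of $\{r_nx\}$ converges in measure on $A,$ which is a contradiction.

So $\Omega$ is a union of atoms $A_1,A_2,\dots.$ For $x\in X,$ the tails $x\chi_{\bigcup_{k>n}A_k}$ lie in the relatively compact set $\frac12(x+Ux)$ and tend to $0$ pointwise. Hence, they tend to $0$ in norm, and the indicators of the atoms form a basis.
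\end{proof}

Godefroy and Kalton used liftings to show that a Banach space which contains an isometric copy of a separable space $X$ also contains a linear isometric copy of $X$ \cite[Corollary 3.3]{GK}. The equivariant version of this statement is false.

\begin{cor} Let $X$ be a separable $G$-space with no complemented copy of $\ell_1$ and with an orbit that is not relatively compact.
\begin{enumerate}[{\rm (a)}]
\item There is an equivariant isometric embedding of $X$ into $\F(X),$ but no equivariant linear isomorphic embedding.
\item The spaces $\F(X)$ and $\ker\beta\oplus X$ are linearly isomorphic and equivariantly bi-Lipschitz equivalent, but no linear isomorphism between them is equivariant.
\end{enumerate}
\end{cor}
\begin{proof} The map $\delta$ is an equivariant isometry. An equivariant linear isomorphic embedding is excluded by Lemmas \ref{vstar} and \ref{operators}. This proves (a) and the last assertion of (b). If $T$ is a lifting, then $(\gamma,x)\mapsto\gamma+Tx$ is a linear isomorphism of $\ker\beta\oplus X$ onto $\F(X).$ The map $(\gamma,x)\mapsto\gamma+\delta(x)$ is equivariant and Lipschitz, and so is its inverse $\mu\mapsto(\mu-\delta(\beta\mu),\beta\mu).$
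\end{proof}

\section{Equivariant projections produce invariant means}\label{mean section}

This section leads to Theorem \ref{mean theorem}, which extracts an invariant mean from an arbitrary equivariant projection.

Let $Y\neq\{0\}$ be a $G$-space with the unit sphere $S_Y.$ We identify $L=\Lip_0(S_Y\cup\{0\})$ with the algebra of all Lipschitz functions on $S_Y.$ Its norm is
$$\|\varphi\|=\max\{\|\varphi\|_{\infty},\Lip(\varphi)\},$$
where $\Lip(\varphi)$ is the Lipschitz constant on $S_Y.$ An {\it invariant mean} on $S_Y$ is a positive $G$-invariant linear functional $m$ on $L$ with $m(1)=1.$

The first lemma combines Dixmier's criterion for invariant means \cite{Dixmier} with an inequality of the Doeblin--Fortet type \cite{DF}.

\begin{lem}\label{positivity} If there is a $G$-invariant $\lambda\in L^*$ with $\lambda(1)\neq0,$ then there is an invariant mean on $S_Y.$
\end{lem}
\begin{proof} Let $L_0$ be the linear span of the functions $g\varphi-\varphi,$ $g\in G,$ $\varphi\in L.$ Suppose that $\sup b\geq0$ for all $b\in L_0.$ By the Hahn--Banach theorem, there is a linear functional $m$ on $L$ which vanishes on $L_0$ and satisfies $m(\varphi)\leq\sup\varphi.$ It is an invariant mean.

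It remains to exclude the existence of $b=\sum_{i=1}^r(g_ip_i-p_i)\in L_0$ with $\sup b<0.$ Adding constants to the functions $p_i$ and multiplying them by a small positive number, we may assume that $p_i\geq0$ and that $p_0=1-\sum_{i=1}^rp_i\geq0.$ Let $g_0$ be the unit of $G$ and set
$$K\varphi=\sum_{i=0}^rg_i(p_i\varphi),\quad\varphi\in L.$$
Since $\lambda$ is invariant, $\lambda(K\varphi)=\lambda(\varphi).$ On the other hand, $\sum_{i=0}^rg_ip_i=1+b\leq\theta$ for some $\theta\in(0,1).$ With $C=\sum_{i=0}^r\Lip(p_i),$ this gives
$$\|K\varphi\|_{\infty}\leq\theta\|\varphi\|_{\infty},\quad\Lip(K\varphi)\leq\theta\Lip(\varphi)+C\|\varphi\|_{\infty}.$$
By induction, $\|K^n1\|_{\infty}\leq\theta^n$ and $\Lip(K^n1)\leq Cn\theta^{n-1}.$ Thus, $\lambda(1)=\lambda(K^n1)\to0,$ contrary to the assumption.
\end{proof}

\begin{lem}\label{exhaustive mean} If there is an exhaustive $\mu\in L^*$ with $\mu(1)\neq0,$ then there is an invariant mean on $S_Y.$
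\end{lem}
\begin{proof} Suppose first that
\begin{equation}\label{continuity}
\|f_n\|\leq1,\quad\|f_n\|_{\infty}\to0\quad\Longrightarrow\quad\mu(f_n)\to0.
\end{equation}
Given $\varepsilon>0,$ there is $t>0$ such that $|\mu(f)|\leq\varepsilon$ whenever $\|f\|\leq1$ and $\|f\|_{\infty}\leq t.$ Therefore,
$$|\mu(f)|\leq t^{-1}\|\mu\|\,\|f\|_{\infty}+\varepsilon\|f\|,\quad f\in L.$$
By \eqref{splitting}, there is a bounded finitely additive measure $\tau\in\ell_{\infty}(S_Y)^*$ whose restriction to $L$ is within $\varepsilon$ of $\mu.$ So \eqref{domination} holds with $\sigma=|\tau|,$ and $\mu$ is almost dominated. By Theorem \ref{compactness} (a) and Theorem \ref{classical} (c), the closed convex hull of $G\mu$ contains an invariant functional $\lambda.$ Since $\lambda(1)=\mu(1),$ Lemma \ref{positivity} applies.

Suppose now that \eqref{continuity} fails. Then there are $c>0$ and $f_n\in L$ such that $\|f_n\|\leq1,$ $\|f_n\|_{\infty}\to0$ and $\mu(f_n)\geq c.$ Take a free ultrafilter $\omega$ on $\mathbb{N}$ and set
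$$\mu'(\varphi)=\lim_{n\to\omega}\mu(f_n\varphi),\quad\varphi\in L.$$
We have $\mu'(1)\geq c.$ Since $\|f_n\varphi\|\leq\|\varphi\|_{\infty}+\|f_n\|_{\infty}\|\varphi\|,$ we also have $|\mu'(\varphi)|\leq\|\mu\|\,\|\varphi\|_{\infty}.$ Thus, $\mu'$ satisfies \eqref{continuity}. By the first part of the proof, it suffices to check that $\mu'$ is exhaustive.

Let $\{\varphi_k\}\subset L$ be bounded and disjoint, and let $g_k\in G.$ Choose $n_k$ such that
$$|(g_k\mu')(\varphi_k)|-\frac1k\leq|\mu(f_{n_k}\cdot(\varphi_k\circ g_k))|=|(g_k\mu)((g_kf_{n_k})\cdot\varphi_k)|.$$
The sequence $\{(g_kf_{n_k})\cdot\varphi_k\}$ is bounded and disjoint, so the right hand side tends to $0.$
\end{proof}

\begin{thm}\label{mean theorem} Let $X$ and $Y$ be $G$-spaces and let $\Theta:X\to Y$ be an equivariant Lipschitz map. Suppose that the orbit of $x_0\in X$ is a $(V^*)$-set and that $x^*\in X^*$ satisfies
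$$x^*(x_0)=1,\qquad|x^*(x)|\leq\|\Theta(x)\|,\quad x\in X.$$
If $X$ admits an equivariant projection, then there is an invariant mean on $S_Y.$

In particular, if $X\neq\{0\}$ has no complemented copy of $\ell_1$ and admits an equivariant projection, then there is an invariant mean on $S_X.$
\end{thm}
\begin{proof} If $\Theta(x)\neq0,$ write $s(x)=\Theta(x)/\|\Theta(x)\|.$ For $\varphi\in L,$ set $(Q\varphi)(x)=x^*(x)\varphi(s(x))$ at such points and $(Q\varphi)(x)=0$ elsewhere. If $\Theta(x)$ and $\Theta(y)$ are nonzero, then
$$|(Q\varphi)(x)-(Q\varphi)(y)|\leq|x^*(x-y)|\,\|\varphi\|_{\infty}+|x^*(y)|\Lip(\varphi)\frac{2\|\Theta(x)-\Theta(y)\|}{\|\Theta(y)\|}.$$
If $\Theta(y)=0,$ then $x^*(y)=0$ and the first term alone is an upper bound. Hence, $Q:L\to\Lip_0(X)$ is a linear operator of norm at most $\|x^*\|+2\Lip(\Theta),$ and $Q1=x^*.$

Let $P$ be an equivariant projection and set $\mu(\varphi)=(PQ\varphi)(x_0).$ Then $\mu\in L^*$ and $\mu(1)=1.$ In view of Lemma \ref{exhaustive mean}, we only have to show that $\mu$ is exhaustive.

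Let $\{\varphi_k\}\subset L$ be bounded and disjoint, and let $g_k\in G.$ The functions $F_k=g_kQ(\varphi_k\circ g_k)$ form a bounded sequence in $\Lip_0(X).$ Since $\Theta$ is equivariant, they vanish where $\Theta$ does, and elsewhere
$$F_k(x)=x^*(g_k^{-1}x)\varphi_k(s(x)).$$
So this sequence is disjoint. By \eqref{disjoint sums}, the sums $\sum_{k=1}^N\pm PF_k$ are uniformly bounded in $X^*.$ Since $P$ is equivariant and $Gx_0$ is a $(V^*)$-set, we conclude that
$$(g_k\mu)(\varphi_k)=(PF_k)(g_kx_0)\to0.$$

For the last assertion, let $\Theta$ be the identity map, let $\|x_0\|=\|x^*\|=x^*(x_0)=1$ and use Lemma \ref{vstar}.
\end{proof}

A unitary representation of $G$ on $H$ is amenable in the sense of Bekka \cite{Bekka} if $B(H)$ has a state invariant under conjugation by $G.$ An amenable representation of a group with Kazhdan's property (T) has a nonzero finite dimensional subrepresentation \cite{BV}.

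\begin{cor} Let a countable group $G$ act unitarily on a separable complex Hilbert space $H,$ regarded as a real $G$-space. If $H$ admits an equivariant projection, then every nonzero subrepresentation is amenable. If $G$ has property {\rm (T)}, then the following conditions are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $H$ admits an equivariant lifting.
\item $H$ admits an equivariant projection.
\item $H$ is a direct sum of finite dimensional representations.
\end{enumerate}
\end{cor}
\begin{proof} Let $Y\neq\{0\}$ be a closed invariant subspace. Apply Theorem \ref{mean theorem} to the orthogonal projection $\Theta$ onto $Y,$ a vector $x_0\in S_Y$ and $x^*={\rm Re}\langle\cdot,x_0\rangle.$ If $m$ is the resulting mean, extended to complex functions, then $A\mapsto m(y\mapsto\langle Ay,y\rangle)$ is an invariant state on $B(Y).$

If $G$ has property (T), it follows that the orthogonal complement of a maximal orthogonal family of finite dimensional subrepresentations is zero. So (ii) implies (iii). Under (iii) all orbits are relatively compact, and Theorem \ref{first main} (a) gives (i). Taking adjoints, we pass from (i) to (ii).
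\end{proof}

\section{The Macaev space is the threshold for symmetric bases}\label{symmetric section}

It remains to prove Theorem \ref{second main}. Let $E$ have a normalised $1$-symmetric basis $\{e_v\}_{v\in V}.$ We regard elements of $E$ as functions on the countably infinite set $V,$ so that $\|x\|_{\infty}\leq\|x\|_E.$ The two cases $\kappa(E)<\infty$ and $\kappa(E)=\infty$ are treated separately.

\begin{lem}\label{layer cake} If $\kappa(E)<\infty,$ then there is a Lipschitz map $\Theta:E\to\ell_1(V)$ which commutes with the permutations of $V$ and satisfies $\|\Theta(x)\|_1=\|x\|_{\infty}.$
\end{lem}
\begin{proof} Set $u(A)=\chi_A/|A|$ for a nonempty finite set $A\subset V,$ and $u(\varnothing)=0.$ For a finitely supported $x,$ let
$$\Theta(x)=\int_0^{\infty}u(\{v:\ |x_v|>t\})dt.$$
This map commutes with permutations and $\|\Theta(x)\|_1=\|x\|_{\infty}.$ We show that
\begin{equation}\label{theta lipschitz}
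\|\Theta(x)-\Theta(y)\|_1\leq2\kappa(E)\|x-y\|_E.
\end{equation}
The extension of $\Theta$ by continuity will then have all the required properties.

Since $\Theta(x)=\Theta(|x|)$ and $\|\,|x|-|y|\,\|_E\leq\|x-y\|_E,$ we may assume that $x,y\geq0.$ Let $F$ be a finite set containing both supports. Every enumeration $v_1,\dots,v_N$ of $F$ determines the convex cone of those $z$ supported in $F$ for which $z_{v_1}\geq\dots\geq z_{v_N}\geq0.$ On this cone,
$$\Theta(z)=\sum_{n=1}^Nz_{v_n}(u_n-u_{n-1}),\quad\mbox{where }u_n=u(\{v_1,\dots,v_n\}),\ u_0=0.$$
As $\|u_n-u_{n-1}\|_1\leq2/n,$ it follows from \eqref{kappa} that \eqref{theta lipschitz} holds for two points of the same cone. The segment from $x$ to $y$ splits into finitely many segments, each lying in one cone. Adding the corresponding estimates, we obtain \eqref{theta lipschitz}.
\end{proof}

The next lemma is a version, for permutations, of Voiculescu's construction of quasicentral approximate units relative to normed ideals larger than the Macaev ideal \cite{Voiculescu}.

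\begin{lem}\label{cutoff} Let $\kappa(E)=\infty.$ Let $S$ be a finite set of permutations of $V,$ let $F\subset V$ be finite and nonempty, and let $n\geq1.$ There is a finitely supported $c:V\to[0,\infty)$ such that $c\geq n$ on $F$ and $\|c\circ\pi-c\|_E\leq1/n$ for all $\pi\in S.$
\end{lem}
\begin{proof} We may assume that $S=S^{-1}.$ Let $B_r$ be the set of points obtained from points of $F$ by applying at most $r$ elements of $S,$ and let $D=2|F|(|S|+1).$ Fix $\pi\in S.$ Both $\pi$ and $\pi^{-1}$ map $B_r$ into $B_{r+1}.$ Therefore, the sets $C_r=B_r\,\triangle\,\pi^{-1}(B_r),$ $r\geq1,$ are pairwise disjoint. Moreover, $|C_r|\leq2|B_r|\leq D^r.$

Let $x_1\geq x_2\geq\dots\geq0$ be a finitely supported sequence with $\|\sum_kx_ke_{v_k}\|_E\leq1.$ Set $a_r=x_{D^{r+1}}$ and $c_0=\sum_{r\geq1}a_r\chi_{B_r}.$ The interval $(D^r,D^{r+1}]$ contains at least $D^r$ integers $k,$ and $x_k\geq a_r$ for all of them. By the symmetry of the basis,
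$$\|c_0\circ\pi-c_0\|_E=\Big\|\sum_{r\geq1}a_r\chi_{C_r}\Big\|_E\leq1.$$
On the other hand, $x_k\leq1$ for all $k,$ and $x_k\leq a_r$ for $k\in(D^{r+1},D^{r+2}].$ Hence,
$$\sum_{k\geq1}\frac{x_k}k\leq1+2\log D+\log D\cdot\sum_{r\geq1}a_r.$$
Passing to the decreasing rearrangement does not decrease the sum in \eqref{kappa}. Since $\kappa(E)=\infty,$ the left hand side can therefore be made arbitrarily large. So we can choose the sequence in such a way that $\sum_ra_r\geq n^2.$ Then $c=c_0/n$ is as required.
\end{proof}

\begin{thm}\label{existence} If $\kappa(E)=\infty,$ then there is a contractive projection from $\Lip_0(E)$ onto $E^*$ which commutes with all signed permutations.
\end{thm}
\begin{proof} We follow the averaging method of Lindenstrauss, with a special choice of measures. The triples $i=(S,F,n)$ from Lemma \ref{cutoff} form a directed set. Let $\U$ be an ultrafilter containing all its tails, and let $c_i$ be given by that lemma. Let $\xi_v,$ $v\in V,$ be independent random variables, uniformly distributed on $[-1,1].$ Set $Z_i=\sum_vc_i(v)\xi_ve_v$ and
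$$(P_if)(x)=\mathbb{E}\big(f(x+Z_i)-f(Z_i)\big),\quad(Pf)(x)=\lim_{i\to\U}(P_if)(x).$$
Then $P$ is a linear contraction on $\Lip_0(E)$ which fixes every element of $E^*.$

Let $x,y\in E$ and let $x$ be finitely supported. The function $h(z)=f(y+z)-f(z)$ is bounded by $\|f\|\,\|y\|_E,$ and
$$(P_if)(x+y)-(P_if)(x)-(P_if)(y)=\mathbb{E}h(x+Z_i)-\mathbb{E}h(Z_i).$$
If $F$ contains the support of $x,$ then the difference between the laws of $x+Z_i$ and $Z_i$ has total variation at most $\sum_v|x_v|/n.$ So the right hand side tends to $0$ along $\U.$ Since $Pf$ is continuous, it is additive on all of $E$ and belongs to $E^*.$ Thus, $P$ is a projection onto $E^*.$

Let $g$ be a signed permutation, $ge_v=\pm e_{\pi(v)}.$ Then $gZ_i$ has the same law as $Z_i'=\sum_vc_i(\pi^{-1}(v))\xi_ve_v.$ If $\pi^{-1}\in S,$ then $\|Z_i'-Z_i\|_E\leq1/n$ and, therefore,
$$|(P_i(f\circ g))(x)-(P_if)(gx)|\leq\frac{2\|f\|}n,\quad x\in E.$$
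In the limit, we obtain $P(f\circ g)=(Pf)\circ g.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{second main}] If the basis is equivalent to the standard basis of $\ell_1,$ then
$$Tx=\frac12\sum_{v\in V}x_v(\delta(e_v)-\delta(-e_v))$$
is a lifting which commutes with all signed permutations (compare \cite{Hamad}), and $T^*$ is an equivariant projection.

Suppose from now on that the basis is not equivalent to that of $\ell_1.$ Then it is weakly null. Indeed, if $|x^*(e_v)|\geq\eta>0$ for infinitely many $v,$ then these vectors satisfy a lower $\ell_1$-estimate by unconditionality, and so does the whole basis by symmetry. Hence, the orbit of a basis vector is relatively weakly compact and, by Lemma \ref{vstar}, it is a $(V^*)$-set. It is not relatively compact, so Theorem \ref{lifting criterion} (a) excludes an equivariant lifting. This proves (a).

The sufficiency in (b) follows from Theorem \ref{existence} and Theorem \ref{fkp theorem} (b). For the necessity, suppose that $\kappa(E)<\infty$ and that $E$ admits an equivariant projection.

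Let $G$ act on $V=G$ by translations. Apply Theorem \ref{mean theorem} with $Y=\ell_1(G),$ the map $\Theta$ from Lemma \ref{layer cake}, a basis vector $x_0$ and its coordinate functional $x^*.$ We obtain an invariant mean $m$ on the unit sphere of $\ell_1(G).$ Then
$$a\mapsto m\Big(y\mapsto\sum_{v\in G}a_v|y_v|\Big),\quad a\in\ell_{\infty}(G),$$
is a left invariant mean on $G.$ Thus, $G$ is amenable.

Finally, let $G$ be the group of all signed permutations. Identify $V$ with the free group $\mathbb{F}_2.$ The projection commutes with the left translations of $\mathbb{F}_2,$ and so $\mathbb{F}_2$ is amenable by the previous paragraph. This contradiction shows that the last case does not occur.
\end{proof}

We close with some examples. Let $d_p,$ $1\leq p<\infty,$ be the Lorentz sequence space with the norm $(\sum_nn^{-1}(x_n^{\downarrow})^p)^{1/p},$ where $x^{\downarrow}$ is the decreasing rearrangement of $|x|.$ Thus, $d_1$ is the Macaev space.

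\begin{cor} For the group of signed permutations, the spaces $c_0$ and $d_p,$ $1<p<\infty,$ admit an equivariant projection but no equivariant lifting. The spaces $d_1$ and $\ell_p,$ $1<p<\infty,$ admit neither.
\end{cor}
\begin{proof} None of these bases is equivalent to that of $\ell_1.$ Testing \eqref{kappa} on the indicators of $\{1,\dots,N\},$ we get $\kappa(c_0)=\kappa(d_p)=\infty$ for $p>1.$ Further, $\kappa(d_1)=1,$ and $\kappa(\ell_p)<\infty$ by H\"older's inequality. It remains to apply Theorem \ref{second main}.
\end{proof}

\end{document}
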